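\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Transcendence of quasi-periodic Ruban continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We sharpen Ooto's transcendence criterion for quasi-periodic Ruban continued fractions.
His threshold is $2\log A/\log p-1$, where $A$ bounds the $p$-adic absolute values of the partial quotients.
We obtain a threshold which is never larger and is less than $1.28$ for every $A$, and one less than $1.7$ when the repeated blocks are arbitrary.
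When the periodic parts cover all but a vanishing proportion of the expansion, we obtain the threshold $0$.
All these criteria exclude quadratic irrationals as well.
\end{abstract}

\maketitle

\section{Introduction}
A real continued fraction which is not ultimately periodic, but has sufficiently long periodic parts, is transcendental.
Results of this kind go back to Maillet \cite{Maillet} and Baker \cite{Baker}, and Adamczewski and Bugeaud \cite{AB} strengthened them by means of the Subspace Theorem.
Ooto \cite{Ooto} carried Baker's results over to the $p$-adic continued fractions of Ruban \cite{Ruban}.
Two new difficulties arise there.
The convergents grow in $\R$ as well as in $\Q_p$, which makes them poorer approximations.
Moreover, Lagrange's theorem fails \cite{Ooto}, so that quadratic irrationals have to be excluded by a separate argument.
The purpose of this paper is to improve Ooto's criterion in both respects.

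Let $p$ be a prime, and normalize $|\cdot|_p$ by $|p|_p=1/p$.
Put
$$S_p=\Z[1/p]\cap[0,p),\qquad S'_p=\{a\in S_p \mid |a|_p\geq p\}.$$
For $\alpha\in\Q_p$, let $\lfloor\alpha\rfloor_p$ be the element of $S_p$ congruent to $\alpha$ modulo $p\Z_p$.
The {\itshape Ruban continued fraction} $\alpha=[a_0,a_1,a_2,\ldots]$ is given by
$$\alpha_0=\alpha,\qquad a_n=\lfloor\alpha_n\rfloor_p,\qquad \alpha_{n+1}=\frac{1}{\alpha_n-a_n},$$
and it stops if $\alpha_n=a_n$.
Every sequence with $a_0\in S_p$ and $a_n\in S'_p$ for $n\geq1$ is the expansion of exactly one $p$-adic number.

We call $\alpha$ {\itshape quasi-periodic} with respect to sequences $(n_i)_{i\geq0}$, $(k_i)_{i\geq0}$, $(\lambda_i)_{i\geq0}$ of positive integers if, for every $i$, we have $n_{i+1}\geq n_i+k_i\lambda_i$ and the {\itshape block}
$$V_i=a_{n_i}a_{n_i+1}\cdots a_{n_i+k_i-1}$$
occurs $\lambda_i$ times in succession from the index $n_i$ on.
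Suppose that $(a_n)$ is not ultimately periodic and that $|a_n|_p\leq A$ for all $n$.
The main theorem of \cite{Ooto} says that $\alpha$ is transcendental if infinitely many blocks consist only of the letter $p-p^{-1}$ and
$$\liminf_{i\to\infty}\frac{\lambda_i}{n_i}>B(A):=\frac{2\log A}{\log p}-1.$$
For arbitrary blocks of bounded length, Ooto showed that $\alpha$ is quadratic or transcendental if $\limsup\lambda_i/n_i>4\log A/\log p-1$.

Further criteria with the conclusion ``quadratic or transcendental'' were derived from the Subspace Theorem by Ammous, Ben Mahmoud and Hbaib \cite{ABH} and by Ammous \cite{Ammous}.
Capuano, Checcoli, Mula and Terracini \cite{CCMT} reached this conclusion for much more general repetitions, provided that every $|a_n|_p$ is large in terms of the position of the repetitions.
Kalitzin and Murru \cite{KM} reached it for unbounded partial quotients, the main hypothesis being $(\log\lambda_i)(\log n_i)^{1/2}/n_i\to\infty$.
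For Browkin's continued fractions, see also Longhi, Murru and Saettone \cite{LMS}.

For $p\leq A\leq\infty$, define $\theta>1$ and $B_0=B_0(A)$ by
$$\theta-\frac1\theta=p-\frac1A,\qquad B_0=\frac{\log\theta}{\log p}.$$
Our first main theorem reads as follows.

\begin{thm}\label{main1}
Let $\alpha$ be quasi-periodic and not ultimately periodic, and let $p\leq A\leq\infty$.
Suppose that $|a_n|_p\leq A$ for all $n$ and, if $A=\infty$, that $|a_1\cdots a_n|_p^{1/n}$ is bounded.
Then $\alpha$ is transcendental in each of the following cases.
\begin{enumerate}
\item[(i)] The block $V_i$ consists only of the letter $p-p^{-1}$ for all $i$ in an infinite set $\Lambda$, and $\limsup_{i\in\Lambda}k_i\lambda_i/n_i>B_0$.
\item[(ii)] $\limsup_{i\to\infty}\lambda_i/n_i>\frac43B_0$.
\item[(iii)] $(k_i)$ is bounded and $\limsup_{i\to\infty}k_i\lambda_i/n_i>\frac43B_0$.
\end{enumerate}
\end{thm}

We have $B_0(p)=B(p)=1$, and $B_0(A)\leq\log A/\log p<B(A)$ for $p<A<\infty$.
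Thus (i) contains Ooto's theorem.
While $B(A)$ tends to infinity with $A$, we always have
$$B_0<\min\Bigl(1.28,\ 1+\frac{1}{p^2\log p}\Bigr),\qquad \frac43B_0<1.7.$$

The threshold drops much further when the periodic parts fill most of the expansion.
Put
$$g_i=n_i-\sum_{j<i}k_j\lambda_j,\qquad \gamma=\limsup_{i\to\infty}\frac{g_i}{n_i},$$
so that $g_i$ counts the indices below $n_i$ which lie outside the periodic parts.

\begin{thm}\label{main2}
Let $\alpha$ be quasi-periodic and not ultimately periodic.
Suppose that $|a_n|_p\leq A<\infty$ for all $n$ and that $(k_i)$ is bounded.
Let $d$ be the degree of the number field generated by the finitely many purely periodic numbers $[\overline{V_i}]$.
If
$$\liminf_{i\to\infty}\frac{k_i\lambda_i}{n_i}>10\sqrt{\frac{d\gamma\log A}{\log p}},$$
then $\alpha$ is transcendental.
\end{thm}

\begin{cor}\label{zero}
Let $\alpha$ be quasi-periodic and not ultimately periodic, with $|a_n|_p\leq A<\infty$ for all $n$.
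If $g_i=o(n_i)$ and
$$\liminf_{i\to\infty}\frac{\lambda_i}{n_i}>0,$$
then $\alpha$ is transcendental.
More precisely, for every $\delta>0$ there is $\gamma_0=\gamma_0(p,A,\delta)>0$ such that $\liminf\lambda_i/n_i\geq\delta$ and $\gamma\leq\gamma_0$ suffice.
\end{cor}

For example, let $b,c\in S'_p$ be distinct and let $\rho>1$.
By Corollary \ref{zero}, the number
\begin{equation}\label{example}
[0,\overline{b}^{\,\lfloor\rho\rfloor},\overline{c}^{\,\lfloor\rho^2\rfloor},\overline{b}^{\,\lfloor\rho^3\rfloor},\overline{c}^{\,\lfloor\rho^4\rfloor},\ldots]
\end{equation}
is transcendental, where the exponents count repetitions.
Ooto's main theorem applies to (\ref{example}) only if $b$ or $c$ equals $p-p^{-1}$ and $\rho>2\log A/\log p$.
Next, take any expansion with $(|a_n|_p)$ bounded, and replace $a_n$ by $b$ whenever $i!\leq n<3\cdot i!$ for some $i$.
By Theorem \ref{main1}, the result is ultimately periodic or transcendental.

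In the real case the threshold $0$ holds with no condition on $g_i$ \cite{AB}.
We have not been able to prove this for Ruban continued fractions.
In particular, for $A=p$ and unrestricted $g_i$, the constant in Theorem \ref{main1} (i) is still Ooto's constant $1$.
We do prove, with no condition on $g_i$, that the threshold $0$ forces the $p$-adic value or the real value of the continued fraction to be transcendental (Theorem \ref{pair}).

Section 2 treats periodic expansions and their conjugates.
Section 3 contains the two estimates on which the paper rests, one for a single periodic part and one for several.
In Section 4 we deduce the results above, and we also lower the constant $4$ in Ooto's criterion on $\lambda_i/\lambda_{i-1}$ to $1$.
We apply the Subspace Theorem to monomials of high degree, an idea of Corvaja and Zannier \cite{CZ} and of Evertse and Ferretti \cite{EF}.
The comparison of spaces of monomials of consecutive degrees is borrowed from the theory of moving targets \cite{RV}.
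Separate real and $p$-adic bounds for the convergents are also used in \cite{CCMT,KM,LMS}, and the real value of a $p$-adic continued fraction is studied in \cite{Romeo}.

\section{Rational and quadratic irrational numbers}

Changing $a_0$ only adds a rational number to $\alpha$.
Hence we assume from now on that $\alpha=[a_0,a_1,\ldots]$ has $a_0=p^{-1}$, so that all partial quotients lie in $S'_p$.
We also assume throughout that $(a_n)$ is infinite and not ultimately periodic.
By the following theorem of Laohakosol \cite{Laohakosol} and Wang \cite{Wang}, $\alpha$ is then irrational.

\begin{prop}\label{rational}
An infinite Ruban continued fraction represents a rational number exactly when all but finitely many of its partial quotients are equal to $p-p^{-1}$.
\end{prop}

A {\itshape word} is a finite sequence $W=w_1\cdots w_n$ in $S'_p$, and $|W|=n$ is its length.
A {\itshape prefix} is a word $a_0\cdots a_{n-1}$ with $n\geq1$.
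Put
$$Q(W)=|w_1|_p\cdots|w_n|_p,\qquad
M(W)=\begin{pmatrix}w_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}w_n&1\\1&0\end{pmatrix}
=\begin{pmatrix}m_{11}&m_{12}\\m_{21}&m_{22}\end{pmatrix}.$$
For the empty word, $Q=1$ and $M$ is the identity.
Vectors on which matrices act are understood as columns.
We have $\det M(W)=(-1)^n$, and for $n\geq1$ an induction gives
\begin{equation}\label{entries}
|m_{11}|_p=Q(W),\quad |m_{12}|_p=\frac{Q(W)}{|w_n|_p},\quad |m_{21}|_p=\frac{Q(W)}{|w_1|_p}>|m_{22}|_p.
\end{equation}
Since $[W,\zeta]=(m_{11}\zeta+m_{12})/(m_{21}\zeta+m_{22})$, it follows that
\begin{equation}\label{contract}
\bigl|[W,\zeta_1]-[W,\zeta_2]\bigr|_p=\frac{|\zeta_1-\zeta_2|_p}{|m_{21}^2\zeta_1\zeta_2|_p}\leq\frac{|w_1|_p^2}{Q(W)^2}
\qquad\text{if } |\zeta_1|_p,|\zeta_2|_p\geq1.
\end{equation}

\begin{lem}\label{pure}
Let $V$ be a nonempty word and $\beta=[\overline V]$.
\begin{enumerate}
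\item[(i)] The eigenvalues $\mu,\mu'$ of $M(V)$ lie in $\Q(\beta)$ and are units at all finite places not above $p$.
Suitably ordered, they satisfy $|\mu|_p=Q(V)=|\mu'|_p^{-1}$.
\item[(ii)] If $V$ consists only of the letter $p-p^{-1}$, then $\beta=-p^{-1}$.
Otherwise $\beta$ is quadratic, and its conjugate $\beta'\in\Q_p$ satisfies $|\beta'|_p<1$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $V=v_1\cdots v_k$, so that $|\beta|_p=|v_1|_p$.
The vector $(\beta,1)$ is an eigenvector with eigenvalue $\mu=m_{21}\beta+m_{22}$, and $|\mu|_p=Q(V)$ by (\ref{entries}).
The characteristic polynomial has coefficients in $\Z[1/p]$ and constant term $\pm1$, which gives (i).
The first assertion of (ii) follows from $-p^{-1}=(p-p^{-1})-p$.
In the other case $\beta$ is irrational by Proposition \ref{rational}, and it is a root of $m_{21}X^2+(m_{22}-m_{11})X-m_{12}$.
Thus $\beta\beta'=-m_{12}/m_{21}$, and $|\beta'|_p=|v_k|_p^{-1}$ by (\ref{entries}).
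\end{proof}

\begin{lem}\label{conjugate}
Let $V$ be a word such that $[\overline V]$ is quadratic.
Let $U$ run through prefixes with $|U|\to\infty$.
Then both $\eta=[U,\overline V]$ and its conjugate $\eta'$ tend to $\alpha$ in $\Q_p$.
\end{lem}
\begin{proof}
By (\ref{contract}), $\eta\to\alpha$.
Write $\eta=[a_0,\ldots,a_{m-1},\overline C]$, where $C$ is a cyclic permutation of $V$ and $m\geq0$ is minimal.
Each value of $m$ allows only finitely many $\eta$, and $\eta\neq\alpha$.
Hence $m\to\infty$.
Let $c$ be the last letter of $C$, and put $\psi=[\overline C]$.
Minimality gives $a_{m-1}\neq c$, and so $|a_{m-1}-c|_p\geq1$.
The number $c+1/\psi$ is purely periodic, so that $|c+1/\psi'|_p<1$ by Lemma \ref{pure}.
Therefore $\zeta=a_{m-1}+1/\psi'$ satisfies $|\zeta|_p\geq1$.
As $\eta'=[a_0,\ldots,a_{m-2},\zeta]$, the claim follows from (\ref{contract}).
\end{proof}

\section{Auxiliary results}

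The entries of $M(W)$ are nonnegative rational numbers.
We write $q(W)$ for the largest of them.

\begin{lem}\label{real}
If all letters $w$ of $W$ satisfy $|w|_p\leq A$, then $1\leq q(W)\leq\theta^{|W|}$.
In particular $q(W)\leq Q(W)^2$, and $q(W)\leq A^{|W|}$ if $A<\infty$.
\end{lem}
\begin{proof}
Each letter satisfies $w\leq p-|w|_p^{-1}\leq\theta-\theta^{-1}$.
The nonzero entries of $M(W)$ are continuants $K_n$ of $n\leq|W|$ consecutive letters, where $K_{-1}=0$, $K_0=1$ and $K_n=w_nK_{n-1}+K_{n-2}$.
By induction $K_n\leq\theta^n$, and $K_n\geq1$ for even $n$.
At least one entry has even $n$.
Finally, $\theta<p+1<p^2$ and $\theta\leq A$.
\end{proof}

For $\mathbf x=(x_1,x_2)$, put $\ell(\mathbf x)=x_1-\alpha x_2$.
We denote the maximum norm at a place $v$ by $\|\cdot\|_v$.

\begin{lem}\label{approx}
Let $U$ be a prefix.
For $\mathbf x\in\Q_p^2$ we have $|\ell(M(U)\mathbf x)|_p\leq|\alpha|_p\|\mathbf x\|_p/Q(U)$.
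If $UV^\lambda$ is a prefix, $\lambda\geq1$ and $\beta=[\overline V]$, then
$$0<|\ell(M(U)(\beta,1))|_p\leq|\alpha\beta|_p\,Q(U)^{-1}Q(V)^{-2\lambda}.$$
\end{lem}
\begin{proof}
Let $n=|U|$.
From $\alpha=[U,\alpha_n]$ we get
\begin{equation}\label{identity}
\ell(M(U)\mathbf x)=(-1)^n\frac{x_1-\alpha_nx_2}{m_{21}\alpha_n+m_{22}}.
\end{equation}
By (\ref{entries}), the denominator has absolute value $Q(U)|\alpha_n|_p/|\alpha|_p$.
This gives the first assertion.
For the second, note that $|\alpha_n|_p=|\beta|_p$, that $\alpha_n\neq\beta$, and that $|\beta-\alpha_n|_p\leq|\beta|_p^2Q(V)^{-2\lambda}$ by (\ref{contract}).
\end{proof}

Let $K$ be a number field.
For a place $v$ above the place $v_0$ of $\Q$, we normalize $|\cdot|_v$ by $|x|_v=|x|_{v_0}^{[K_v:\Q_{v_0}]}$ for $x\in\Q$, so that the product formula holds.
Let $S$ be a finite set of places containing the Archimedean ones, and let $\mathcal O_S$ be the ring of $S$-integers.
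We use the theorem of Schmidt and Schlickewei in the following form.

\begin{thm}\label{subspace}
{\normalfont (Subspace Theorem).}
For $v\in S$, let $L_{v,1},\ldots,L_{v,D}$ be linearly independent linear forms in $D$ variables whose coefficients lie in $K_v$ and are algebraic.
Let $\mathbf x_i\in\mathcal O_S^D$, $T_i\to\infty$ and $c,\eps>0$.
Suppose that for all large $i$,
$$\max_{v\in S}\|\mathbf x_i\|_v\leq e^{cT_i},\qquad\prod_{v\in S}\prod_{j=1}^D|L_{v,j}(\mathbf x_i)|_v\leq e^{-\eps T_i}.$$
Then some nonzero linear form over $K$ vanishes at $\mathbf x_i$ for infinitely many $i$.
\end{thm}
\begin{proof}
The logarithmic height of a nonzero $\mathbf x_i$ is $O(T_i)$, so this follows from \cite[Corollary 7.2.5]{BG}.
For $D=1$ it follows from the product formula.
\end{proof}

If some letter occurs infinitely often in $(a_n)$, then $\sum a_n=\infty$.
In that case the continued fraction $[a_0,a_1,\ldots]$ and all its tails also converge in $\R$ \cite[Theorem 10]{Khinchin}.
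We denote the real limit by $\xi$ and call it the {\itshape real value}.
We now bound the length of a single periodic part.

\begin{prop}\label{one}
Suppose that $\alpha$ is algebraic.
Fix a nonempty word $V$, and put $\kappa=1$ if $\beta=[\overline V]$ is rational and $\kappa=4/3$ otherwise.
Let $UV^\lambda$ run through a sequence of prefixes with $\lambda\geq1$ and $|U|\to\infty$.
Put
$$Q=Q(U),\qquad q=q(U),\qquad R=Q(V)^\lambda,\qquad T=\log(QR).$$
Then $\log R\leq\kappa\log q+o(T)$.
If $\xi$ is algebraic, then $\log R=o(T)$.
\end{prop}
\begin{proof}
Suppose that one of the assertions fails.
After passing to a subsequence, there is $\eps>0$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $\xi$ is algebraic and $\log R\geq\eps T$;
\item[(b)] $\xi$ is transcendental and $\log R\geq\kappa\log q+\eps T$.
\end{enumerate}
In both cases $R\geq e^{\eps T}$, and so $\lambda\to\infty$.
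We apply Theorem \ref{subspace} with $K=\Q$ and $S=\{p,\infty\}$.
Its first condition will always hold because $q\leq Q^2$.
Implied constants do not depend on $U$ and $\lambda$.

Put $\ell_\infty(\mathbf x)=x_1-\xi x_2$, and let $\xi_n$ be the real value of the tail following $U$.
If $V^2$ begins with $v_1v_2$, then $v_1<\xi_n<v_1+1/v_2$.
The number $\tau=m_{21}\xi_n+m_{22}$ satisfies $\xi\tau=m_{11}\xi_n+m_{12}$, and hence $\tau\gg q$.
The real form of (\ref{identity}) now gives
\begin{equation}\label{realapprox}
|\ell_\infty(M(U)\mathbf x)|\ll q^{-1}\qquad\text{for each fixed }\mathbf x\in\mathbb C^2.
\end{equation}

First let $\beta$ be rational.
Then $\mathbf u=(u_1,u_2)=M(U)(\beta,1)$ lies in $\Z[1/p]^2$.
By Lemma \ref{approx} and (\ref{realapprox}),
$$|\ell(\mathbf u)u_2|_p\ll R^{-2},\qquad|\ell_\infty(\mathbf u)u_2|\ll1,\qquad|u_1u_2|\ll q^2.$$
We use the first two estimates in case (a), and the first and third in case (b).
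By Theorem \ref{subspace}, $u_1/u_2=[U,\overline V]$ is constant along a subsequence.
This is impossible, since $[U,\overline V]$ tends to $\alpha$ and differs from it.

Now let $\beta$ be quadratic.
Put $\mathbf u=cM(U)(\beta,1)$ and $\mathbf u'=cM(U)(\beta',1)$, where $c$ is a fixed positive integer for which $c^2\beta\beta'$ and $c^2(\beta+\beta')/2$ are integers.
Then
$$x=u_1u_1',\qquad y=\tfrac12(u_1u_2'+u_2u_1'),\qquad z=u_2u_2'$$
lie in $\Z[1/p]$.
We may assume that $\omega=\frac12(u_1u_2'-u_2u_1')=\pm\frac12c^2(\beta-\beta')$ is constant.
The points $(x,y,z)$ lie on the quadric $y^2-xz=\omega^2$.
Put
$$X=x-2\alpha y+\alpha^2z=\ell(\mathbf u)\ell(\mathbf u'),\qquad Y=y-\alpha z+\omega=\ell(\mathbf u)u_2'.$$
In the affine coordinates $X,Y,z$, the quadric is $Xz=Y(Y-2\omega)$.
By Lemma \ref{approx},
\begin{equation}\label{XYZ}
|X|_p\ll Q^{-2}R^{-2},\qquad|Y|_p\ll R^{-2},\qquad|z|_p\ll Q^2.
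\end{equation}
Moreover $2\omega/z=u_1/u_2-u_1'/u_2'$ tends to $0$ by Lemma \ref{conjugate}, so that $|z|_p\to\infty$.
If we embed $\Q(\beta)$ in $\mathbb C$, then (\ref{realapprox}) gives
\begin{equation}\label{xyz}
|x-2\xi y+\xi^2z|\ll q^{-2},\qquad|y-\xi z|\ll1,\qquad|x|,|y|,|z|\ll q^2.
\end{equation}
Here we have used $2(y-\xi z)=\ell_\infty(\mathbf u)u_2'+\ell_\infty(\mathbf u')u_2$.

We claim that no nontrivial rational relation $c_2x+c_1y+c_0z=0$ holds infinitely often.
With $f(t)=c_2t^2+c_1t+c_0$, such a relation reads
$$c_2X+f'(\alpha)(Y-\omega)+f(\alpha)z=0.$$
Since $X,Y\to0$ and $|z|_p\to\infty$, we obtain first $f(\alpha)=0$ and then $f'(\alpha)=0$.
This makes $\alpha$ rational, and the claim follows.

By (\ref{XYZ}), the three forms $X$, $y-\alpha z$, $z$ have product $\ll R^{-2}$ at $p$.
In case (a), the real forms $x-2\xi y+\xi^2z$, $y-\xi z$, $z$ have algebraic coefficients and bounded product, and Theorem \ref{subspace} contradicts the claim.
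So we are in case (b).
If $|z|$ were bounded along a subsequence, then so would be $|x|$ and $|y|$ by (\ref{xyz}), and the real forms $x,y,z$ would give the same contradiction.
Therefore, in $\R$,
\begin{equation}\label{limit}
|z|\to\infty,\qquad y/z\to\xi,\qquad x/z\to\xi^2.
\end{equation}

Fix $N\geq1$.
The polynomial functions of degree at most $N$ on the quadric have the basis
\begin{equation}\label{basis}
x^ay^b\ \ (a\geq0),\qquad z^ay^b\ \ (a\geq1),\qquad\text{where } b\geq0,\ a+b\leq N,
\end{equation}
as one sees by eliminating the product $xz$.
For the same reason, the corresponding monomials $X^aY^b$ and $z^aY^b$ form a basis over $\Q(\alpha,\omega)$.
They are therefore independent linear forms in the monomials (\ref{basis}).
We use these forms at $p$, and the coordinates at $\infty$.
In the product of all monomials (\ref{basis}), the exponents of $x$ and $z$ are both $e_1$ and that of $y$ is $e_2$, where
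$$e_1=\frac{N(N+1)(N+2)}6,\qquad e_2=2e_1-\frac{N(N+1)}2.$$
By (\ref{XYZ}) and (\ref{xyz}), the powers of $Q$ cancel, and the double product is
$$\ll R^{-2(e_1+e_2)}q^{2(2e_1+e_2)}=\bigl(R^{-1}q^{\kappa_N}\bigr)^{N(N+1)^2},\qquad\kappa_N=\frac43+\frac1{3(N+1)}.$$
By (b) and $\log q\leq2T$, we have $R^{-1}q^{\kappa_N}\leq e^{-\eps T/2}$ if $N$ is large enough.
Hence a nontrivial rational combination of the monomials (\ref{basis}) vanishes infinitely often.
Let $m$ be its degree, divide by $z^m$, and use (\ref{limit}).
The terms of lower degree tend to $0$.
For $a+b=m$, we have $x^ay^b/z^m\to\xi^{m+a}$ and $z^ay^b/z^m\to\xi^{m-a}$.
These exponents are distinct, so $\xi$ is a root of a nonzero rational polynomial.
This contradicts (b).
\end{proof}

If $s$ periodic parts precede a given one, the linear form in Lemma \ref{approx} becomes a sum of $2^s$ units with varying coefficients.
The usual lower bound for such sums loses a power of the height of the coefficients which grows with the number of terms (see \cite[Proposition 2.3]{KMN}).
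This is too much when $n_i$ grows at a small exponential rate.
We shall compare the sum with the smallest unit instead of the largest term, and then the loss does not depend on the number of units.
We need a standard fact on Hilbert functions.

\begin{lem}\label{hilbert}
Consider finitely many variables divided into groups, and a set $Z$ of points with coordinates in $K$.
Let $D(\mathbf e)$ be the dimension of the $K$-space of functions on $Z$ spanned by the monomials of multidegree $\mathbf e$.
Suppose that $\mathbf e'$ is obtained from $\mathbf e$ by lowering the degree in one group of $m$ variables from $n$ to $n-1$.
Then
$$D(\mathbf e)\leq\Bigl(1+\frac{m-1}{n}\Bigr)D(\mathbf e').$$
\end{lem}
\begin{proof}
Fix a monomial order.
Call a monomial standard if it is not the leading monomial of a multihomogeneous polynomial vanishing on $Z$.
There are exactly $D(\mathbf e)$ standard monomials of multidegree $\mathbf e$, and every divisor of a standard monomial is standard.
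Let $X_1,\ldots,X_m$ be the given group.
Let each standard monomial $P$ of multidegree $\mathbf e$ give the weight $(\deg_{X_j}P)/n$ to $P/X_j$, for every $X_j$ dividing $P$.
Each $P$ gives away the total weight $1$.
Each standard monomial $P'$ of multidegree $\mathbf e'$ receives at most $\sum_j(\deg_{X_j}P'+1)/n=(n-1+m)/n$.
\end{proof}

For a nonzero vector $\mathbf x$ over $\mathcal O_S$, put $h(\mathbf x)=\sum_{v\in S}\log\|\mathbf x\|_v$.
The product formula gives $h(\mathbf x)\geq0$.

\begin{prop}\label{units}
Fix $w\in S$ and positive integers $N_1,\ldots,N_s$, and put $E=\prod_j(1+3/N_j)$.
Let $F$ be a fixed form, with algebraic coefficients in $K_w$, which is linear in each of the groups $\mathbf x_1,\ldots,\mathbf x_s$ of four variables and in each of the groups $\mathbf t_1,\ldots,\mathbf t_r$ of two variables.
Consider a sequence of points at which $F\neq0$, such that $\mathbf x_j\in\mathcal O_S^4$ and the coordinates of $\mathbf t_j=(t_j,t_j')$ are $S$-units.
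Suppose that all coordinates have absolute value at most $e^{O(T)}$ at the places of $S$, where $T\to\infty$ along the sequence.
Then
$$\log|F|_w\geq\sum_{j=1}^s\log\|\mathbf x_j\|_w+\sum_{j=1}^r\log\min(|t_j|_w,|t_j'|_w)-E\sum_{j=1}^sN_jh(\mathbf x_j)-o(T).$$
\end{prop}
\begin{proof}
Since $F\neq0$, no $\mathbf x_j$ is zero.
Put
$$\nu=\prod_j\min(|t_j|_w,|t_j'|_w),\qquad\Delta=\frac{|F|_w}{\nu\prod_j\|\mathbf x_j\|_w},\qquad H=\sum_jN_jh(\mathbf x_j).$$
Suppose that $\log\Delta\leq-EH-\eps T$ for some $\eps>0$ on an infinite set $I$ of indices.
As $0\leq H\ll T$, we can fix an integer $J\geq1$ such that
\begin{equation}\label{J}
E\bigl((1+1/J)^r-1\bigr)H\leq\eps T/2.
\end{equation}
Let $\mathcal M$ be the set of monomials of degree $N_j$ in each $\mathbf x_j$ and of degree $J$ in each $\mathbf t_j$.
Define $\mathcal M'$ in the same way with the degrees $N_j-1$ and $J-1$.
For a monomial $P$, let $t(P)$ be its factor in the variables $\mathbf t_1,\ldots,\mathbf t_r$.
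We regard monomials as functions on $I$.

After shrinking $I$, we can list $\mathcal M$ in a fixed order along which $|t(P)|_w$ is non-increasing at every index in $I$.
Next we replace $I$ by an infinite subset on which the dimension of the $K$-span of $\mathcal M$ is as small as possible.
Then
\begin{equation}\label{generic}
\text{every nonzero function in this span has finitely many zeros in }I.
\end{equation}
Going through the list, we keep each monomial which is not in the span of the earlier ones.
This gives a basis $\mathcal B$ of the span, and every $P\in\mathcal M$ is a combination of elements $P_1\in\mathcal B$ with $|t(P_1)|_w\geq|t(P)|_w$.
Let $\mathcal B'\subset\mathcal M'$ be any basis of the span of $\mathcal M'$.
Put $D=\#\mathcal B$ and $D'=\#\mathcal B'\geq1$.
Applying Lemma \ref{hilbert} once to each group, we get
\begin{equation}\label{DD}
D\leq E(1+1/J)^rD'.
\end{equation}

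Let $P'\in\mathcal B'$.
Every monomial $P$ of $FP'$ lies in $\mathcal M$ and satisfies $|t(P)|_w\geq\nu|t(P')|_w$.
Hence $FP'$ agrees on $I$ with a linear form $L_{P'}$ in the elements of $\mathcal B$, with algebraic coefficients in $K_w$, which involves only elements $P$ with $|t(P)|_w\geq\nu|t(P')|_w$.
The functions in $\mathcal B'$ take values in $K$, so they remain independent over $K_w$.
As $F$ has no zero on $I$, the forms $L_{P'}$ are linearly independent.
Choose a nonzero $D'\times D'$ minor of their coefficient matrix, and a nonzero term in its expansion.
This gives an injection $\varphi\colon\mathcal B'\to\mathcal B$ such that $\varphi(P')$ occurs in $L_{P'}$, and such that the forms $L_{P'}$ together with the coordinates $P\in\mathcal B\setminus\varphi(\mathcal B')$ are independent.
We use these $D$ forms at $w$, and the coordinates $P\in\mathcal B$ at the other places of $S$.

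For $P\in\mathcal B$ and $v\in S$, put $b_v(P)=|t(P)|_v\prod_j\|\mathbf x_j\|_v^{N_j}$.
Then $|P|_v\leq b_v(P)$, and $\prod_{v\in S}b_v(P)=e^H$ because $t(P)$ is an $S$-unit.
Furthermore,
$$|L_{P'}|_w\leq|F|_w\,|t(P')|_w\prod_j\|\mathbf x_j\|_w^{N_j-1}\leq\Delta\,b_w(\varphi(P')).$$
By (\ref{J}) and (\ref{DD}), the logarithm of the double product is therefore at most
$$D'\log\Delta+DH\leq-D'\eps T/2.$$
Now Theorem \ref{subspace} contradicts (\ref{generic}).
\end{proof}

\begin{prop}\label{several}
Suppose that $\alpha$ is algebraic and that $|a_n|_p\leq A<\infty$ for all $n$.
Fix nonempty words $C_1,\ldots,C_s$, a number field $K\subset\Q_p$ of degree $d$ containing all $[\overline{C_j}]$, and positive integers $N_1,\ldots,N_s$.
Consider a sequence of prefixes
$$W_1C_1^{l_1}W_2C_2^{l_2}\cdots W_sC_s^{l_s}$$
of lengths $T\to\infty$, where all $l_j\geq1$ and $W_1$ is nonempty.
Then
$$l_s|C_s|\leq\frac{d\log A}{\log p}\prod_{j=1}^s\Bigl(1+\frac3{N_j}\Bigr)\sum_{j=1}^sN_j|W_j|+o(T).$$
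\end{prop}
\begin{proof}
Let $S$ consist of the places above $p$ and $\infty$, and let $w$ be given by $K\subset\Q_p$, so that $|\cdot|_w=|\cdot|_p$.
Put $U=W_1C_1^{l_1}\cdots C_{s-1}^{l_{s-1}}W_s$, $R_j=Q(C_j)^{l_j}$ and
$$F=\ell\bigl(M(U)([\overline{C_s}],1)\bigr).$$
By Lemma \ref{pure}, $M(C_j)^{l_j}=t_jP_j+t_j'P_j'$ with fixed matrices $P_j,P_j'$ over $K$, where $t_j,t_j'$ are the $l_j$-th powers of the eigenvalues.
These are $S$-units, and $\min(|t_j|_p,|t_j'|_p)=R_j^{-1}$.
Let $\mathbf x_j$ be the vector of entries of $M(W_j)$.
Then $F$ is a fixed form of the type in Proposition \ref{units}, with $r=s-1$.
By (\ref{entries}) and Lemma \ref{real}, we have $\|\mathbf x_j\|_p\geq1$ and
$$h(\mathbf x_j)=d\log\bigl(Q(W_j)q(W_j)\bigr)\leq2d|W_j|\log A.$$
Lemma \ref{approx} gives $0<|F|_p\ll(R_1\cdots R_{s-1})^{-1}R_s^{-2}$.
Comparing this with Proposition \ref{units}, we obtain
$$2\log R_s\leq2dE\log A\sum_jN_j|W_j|+o(T).$$
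It remains to note that $R_s\geq p^{l_s|C_s|}$.
\end{proof}

For a quasi-periodic $\alpha$, we write $U_i=a_0\cdots a_{n_i-1}$.
The last lemma disposes of varying blocks.

\begin{lem}\label{finite}
Let $\alpha$ be quasi-periodic and algebraic, with $|a_1\cdots a_n|_p^{1/n}$ bounded, and let $\delta>0$.
Then only finitely many different words occur among the blocks $V_i$ with $\lambda_i\geq\delta n_i$.
\end{lem}
\begin{proof}
The number $\eta_i=[U_i,\overline{V_i}]\neq\alpha$ is a fixed point of the non-scalar matrix $M(U_i)M(V_i)M(U_i)^{-1}$ over $\Z[1/p]$.
By (\ref{entries}) and Lemma \ref{real}, it has degree at most $2$ and logarithmic height $\ll\log Q(U_i)+\log Q(V_i)$.
Liouville's inequality \cite[Theorem 1.5.21]{BG} gives a bound of the same order for $-\log|\alpha-\eta_i|_p$.
On the other hand, $|\alpha-\eta_i|_p\leq Q(V_i)^{-2\lambda_i}$ by (\ref{contract}).
For $\lambda_i\geq\delta n_i$ we thus have
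$$\lambda_i\log Q(V_i)\ll n_i+\log Q(V_i)\ll\lambda_i+\log Q(V_i).$$
Since these $\lambda_i$ tend to infinity, $Q(V_i)$ is bounded, and this leaves finitely many words.
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $\alpha$ is algebraic.
In case (i), let $V$ be the single letter $p-p^{-1}$.
In cases (ii) and (iii), take a subsequence along which the upper limit is approached.
Then $\lambda_i/n_i$ is bounded away from $0$, so by Lemma \ref{finite} we may assume that $V_i$ is a fixed word $V$.
Let $\kappa$ be as in Proposition \ref{one}.
In every case there are $\eps>0$ and infinitely many $i$ such that $U_i$ is followed by a power of $V$ of length $k_i\lambda_i\geq(\kappa B_0+\eps)n_i$.
In the notation of that proposition, $\log R\geq(\kappa B_0+\eps)n_i\log p$.
Since $\log Q\ll n_i$, we have $T\ll\log R$.
By Lemma \ref{real},
$$\kappa\log q\leq\kappa B_0n_i\log p\leq\frac{\kappa B_0}{\kappa B_0+\eps}\log R.$$
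Hence $\log R-\kappa\log q\gg T$, which contradicts Proposition \ref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\alpha$ is algebraic.
Choose $\gamma'>\gamma$ and $\delta$ with
\begin{equation}\label{delta}
10\sqrt{\frac{d\gamma'\log A}{\log p}}<\delta<\liminf_{i\to\infty}\frac{k_i\lambda_i}{n_i}.
\end{equation}
By Theorem \ref{main1} (iii), $k_i\lambda_i<2n_i$ for large $i$, and so $\delta<2$.
Put $\sigma=\sqrt{1+\delta}$.
For large $i$ we have $n_{i+1}\geq\sigma^2n_i$ and $g_i\leq\gamma'n_i$.

Fix $s\geq1$.
For large $i$, write
$$U_iV_i^{\lambda_i}=G_sV_{i-s}^{\lambda_{i-s}}\cdots G_1V_{i-1}^{\lambda_{i-1}}G_0V_i^{\lambda_i},$$
where $G_s=U_{i-s}$, and $|G_j|=g_{i-j}-g_{i-j-1}$ for $0\leq j<s$.
We have $|G_s|\leq\sigma^{-2s}n_i$ and $g_{i-j}\leq\gamma'\sigma^{-2j}n_i$.
Partial summation gives
\begin{align*}
\sum_{j=0}^{s-1}\sigma^j|G_j|&\leq g_i+\sum_{j=1}^{s-1}(\sigma^j-\sigma^{j-1})g_{i-j}\\
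&\leq\gamma'n_i\Bigl(1+(1-\sigma^{-1})\sum_{j\geq1}\sigma^{-j}\Bigr)\leq2\gamma'n_i.
\end{align*}
To $G_j$ we attach the integer $N_j=\lceil15\sigma^j/\delta\rceil\leq17\sigma^j/\delta$.
Then
$$\sum_{j=0}^sN_j|G_j|\leq\frac{17}\delta(2\gamma'+\sigma^{-s})n_i.$$
The function $1-(1+t)^{-1/2}$ is concave, vanishes at $t=0$ and exceeds $2/5$ at $t=2$.
Hence $1-\sigma^{-1}\geq\delta/5$, so that $\sum_j3/N_j\leq1$ and $\prod_j(1+3/N_j)\leq e$.

The blocks $V_{i-s},\ldots,V_i$ are the same for infinitely many $i$.
We apply Proposition \ref{several} along these $i$, with $T\leq3n_i$, and divide by $n_i$.
This gives
$$\delta\leq\frac{17e\,d\log A}{\delta\log p}(2\gamma'+\sigma^{-s}).$$
Letting $s\to\infty$, we get $\delta^2\leq34e\,d\gamma'\log A/\log p$.
As $34e<100$, this contradicts (\ref{delta}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{zero}]
Suppose that $\alpha$ is algebraic and $\liminf\lambda_i/n_i\geq\delta$.
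By Lemma \ref{finite}, $(k_i)$ is bounded, and Theorem \ref{main1} (iii) then gives $k_i<2/\delta$ for large $i$.
Discarding finitely many blocks does not change $\gamma$.
After doing so, $d$ is at most the degree $d_0$ of the field generated by all $[\overline V]$, where $|V|<2/\delta$ and the letters of $V$ have $p$-adic absolute value at most $A$.
Theorem \ref{main2} gives a contradiction if $\gamma<\delta^2\log p/(100d_0\log A)$.
\end{proof}

Our estimates have three further consequences.

\begin{thm}\label{growth}
Let $\alpha$ be quasi-periodic and not ultimately periodic.
Suppose that $(|a_n|_p)$ and $(k_i)$ are bounded and that $g_i=o(n_i)$.
If
$$\limsup_{i\to\infty}\frac{\log n_i}{i}>0,$$
then $\alpha$ is transcendental.
This applies in particular if $\liminf\lambda_i/\lambda_{i-1}>1$.
\end{thm}

For constant $g_i$, Ooto \cite{Ooto} required $\liminf\lambda_i/\lambda_{i-1}>4$ and left open the possibility that $\alpha$ is quadratic.

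\begin{cor}\label{changes}
Let $\alpha\in\Q_p$ be algebraic, with an infinite Ruban continued fraction which is not ultimately periodic, and suppose that $(|a_n|_p)$ is bounded.
Then for every $k\geq1$,
$$\lim_{N\to\infty}\frac{\#\{n\leq N\mid a_n\neq a_{n+k}\}}{\log N}=\infty.$$
\end{cor}

\begin{thm}\label{pair}
Let $\alpha$ be quasi-periodic and not ultimately periodic, with $|a_1\cdots a_n|_p^{1/n}$ bounded.
If $\limsup\lambda_i/n_i>0$, then at least one of $\alpha$ and the real value $\xi$ is transcendental.
\end{thm}

\begin{rem}
Exponential bounds for the convergents, which suffice in \cite{AB}, cannot by themselves give the threshold $0$ for $\alpha$.
Indeed, let $\zeta$ be any algebraic irrational with $|\zeta|_p=p$, and put $c=p-p^{-1}$.
The numbers $[0,\overline c^{\,\lambda},\zeta_1]$ with $\zeta_1\in p^{-1}+p\Z_p$ form a disc of radius $p^{-2\lambda-3}$ in $p\Z_p$.
Hence $\zeta=[b,\overline c^{\,\lambda},\zeta_1]$ for one such $\zeta_1$ and some $b\in\Z[1/p]$ with $|b|_p=p$ and $0<b\leq p^{2\lambda+3}$.
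By iteration,
$$\zeta=[b_0,\overline c^{\,1},b_1,\overline c^{\,2},b_2,\overline c^{\,4},b_3,\overline c^{\,8},\ldots],$$
and the numerators and denominators of the convergents grow at most exponentially at both places.
Here the $b_i$ need not lie in $S'_p$, because they may exceed $p$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{growth}]
Suppose that $\alpha$ is algebraic, and let $A$ and $d$ be as in Theorem \ref{main2}.
Choose $0<c<\limsup(\log n_i)/i$, and fix $s$ with $e^{cs}\geq3$.
There are infinitely many $i$ with $n_{i+s}\geq e^{cs}n_i$, since otherwise $n_i\ll e^{ci}$.
For large such $i$,
$$\sum_{j=0}^{s-1}k_{i+j}\lambda_{i+j}\geq n_{i+s}-n_i-g_{i+s}\geq\frac{n_{i+s}}2.$$
Hence $k_{i+t}\lambda_{i+t}\geq n_{i+s}/(2s)$ for some $0\leq t<s$.
Passing to a subsequence, we may assume that $t$ and $V_i,\ldots,V_{i+t}$ are fixed.
We apply Proposition \ref{several} to these blocks, with $W_1=U_i$ and all $N_j=s$.
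Here $|W_1|\leq e^{-cs}n_{i+s}$, the other words $W_j$ have total length at most $g_{i+s}=o(n_{i+s})$, and $T\leq n_{i+s}$.
Since $(1+3/s)^{t+1}\leq e^3$, we obtain
$$\frac1{2s}\leq\frac{e^3d\log A}{\log p}\,se^{-cs}.$$
This is false for large $s$.
The last assertion follows from $n_{i+1}\geq\lambda_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{changes}]
Let $m_1<m_2<\cdots$ be the indices $n\geq1$ with $a_n\neq a_{n+k}$.
The word $a_{m_j+1}\cdots a_{m_{j+1}}$ is a power, possibly empty, of a word of length $k$, followed by fewer than $k$ letters.
We count these remaining letters, if there are any, as a block occurring once.
This makes $\alpha$ quasi-periodic, with $k_i\leq k$, with constant $g_i$, and with one or two blocks for each $j$.
By Theorem \ref{growth}, $(\log m_j)/j\to0$, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
Since $|a_1\cdots a_n|_p^{1/n}$ is bounded, some letter occurs infinitely often, and so $\xi$ exists.
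Suppose that $\alpha$ and $\xi$ are both algebraic.
By Lemma \ref{finite}, there are a word $V$ and $\delta>0$ such that $V_i=V$ and $\lambda_i\geq\delta n_i$ for infinitely many $i$.
For the prefixes $U_iV^{\lambda_i}$ we then have $\log R\gg T$.
This contradicts the second assertion of Proposition \ref{one}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} B. Adamczewski and Y. Bugeaud, \emph{On the Maillet--Baker continued fractions}, J. Reine Angew. Math. 606 (2007), 105--121.
\bibitem{Ammous} B. Ammous, \emph{On the Maillet--Baker Ruban continued fractions in the $p$-adic field}, Math. Notes 114 (2023), 659--667.
\bibitem{ABH} B. Ammous, N. Ben Mahmoud and M. Hbaib, \emph{On the quasi-periodic $p$-adic Ruban continued fractions}, Czechoslovak Math. J. 72 (2022), 1157--1166.
\bibitem{Baker} A. Baker, \emph{Continued fractions of transcendental numbers}, Mathematika 9 (1962), 1--8.
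\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.
\bibitem{CCMT} L. Capuano, S. Checcoli, M. Mula and L. Terracini, \emph{If a machine did it, it is probably transcendental (even $p$-adically)}, arXiv:2503.16330.
\bibitem{CZ} P. Corvaja and U. Zannier, \emph{On a general Thue's equation}, Amer. J. Math. 126 (2004), 1033--1055.
\bibitem{EF} J.-H. Evertse and R. G. Ferretti, \emph{Diophantine inequalities on projective varieties}, Int. Math. Res. Not. 2002, 1295--1330.
\bibitem{KM} A. Kalitzin and N. Murru, \emph{Transcendence of $p$-adic continued fractions and a quantitative $p$-adic Roth theorem}, arXiv:2603.10561.
\bibitem{Khinchin} A. Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.
\bibitem{KMN} A. Kulkarni, N. M. Mavraki and K. D. Nguyen, \emph{Algebraic approximations to linear combinations of powers: an extension of results by Mahler and Corvaja--Zannier}, arXiv:1511.08525.
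\bibitem{Laohakosol} V. Laohakosol, \emph{A characterization of rational numbers by $p$-adic Ruban continued fractions}, J. Austral. Math. Soc. Ser. A 39 (1985), 300--305.
\bibitem{LMS} I. Longhi, N. Murru and F. M. Saettone, \emph{Heights and transcendence of $p$-adic continued fractions}, arXiv:2302.04017.
\bibitem{Maillet} E. Maillet, \emph{Introduction \`a la th\'eorie des nombres transcendants et des propri\'et\'es arithm\'etiques des fonctions}, Gauthier-Villars, Paris, 1906.
\bibitem{Ooto} T. Ooto, \emph{Transcendental $p$-adic continued fractions}, Math. Z. 287 (2017), 1053--1064.
\bibitem{Romeo} G. Romeo, \emph{Real convergence and periodicity of $p$-adic continued fractions}, Ramanujan J. 68 (2025), Article 112.
\bibitem{RV} M. Ru and P. Vojta, \emph{Schmidt's subspace theorem with moving targets}, Invent. Math. 127 (1997), 51--65.
\bibitem{Ruban} A. A. Ruban, \emph{Certain metric properties of the $p$-adic numbers}, Sibirsk. Mat. Zh. 11 (1970), 222--227.
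\bibitem{Wang} L. Wang, \emph{$p$-adic continued fractions I}, Sci. Sinica Ser. A 28 (1985), 1009--1017.
\end{thebibliography}

\end{document}
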